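\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
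\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness of Fourier-Jacobi models for $\Sp_{2n}(F)$ in characteristic two and the special isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier-Jacobi models of symplectic groups are known to be unique over all local fields of characteristic different from $2$. We prove their uniqueness in characteristic $2$, in every rank and corank. In this case the Heisenberg group is commutative, and we show that the two special orthogonal groups in $2n+1$ variables take over the role of the metaplectic group. It follows that restriction along the special isogeny $\SO_{2n+1} \to \Sp_{2n}$ is multiplicity free. We also compute the unramified period of this pair, which turns out to be given by a central Rankin-Selberg $L$-value.
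\end{abstract}

\maketitle

\section{Introduction}

This article deals with the last characteristic in which the multiplicity one theorem for Fourier-Jacobi models of symplectic groups was open. Fix a non-archimedean local field $F$ and put $G_n = \Sp_{2n}(F)$. The stabilizer of a non-zero vector in $G_{n+1}$ is the \emph{Jacobi group} $J_n = G_n \ltimes N_n$, where $N_n$ is a Heisenberg group. The basic question is whether
\begin{equation}\label{eq:basic}
\dim \Hom_{G_n}(\pi \otimes \rho, \bC) \leq 1
\end{equation}
for all irreducible admissible representations $\pi$ of $G_n$ and $\rho$ of $J_n$. If $2 \neq 0$ in $F$, then every $\rho$ with non-trivial central character is the tensor product of a Weil representation with a representation of the metaplectic group, and in this form \eqref{eq:basic} was conjectured by Prasad \cite{Pr}.

In characteristic zero, \eqref{eq:basic} is a theorem of Sun \cite{Sun}, who built on the work of Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS}. Gan, Gross and Prasad deduced the uniqueness of all Fourier-Jacobi models \cite{GGP}, which is the starting point of their conjectures for symplectic groups. The archimedean case is treated in \cite{SZ, LS}, and Mezer \cite{Me1} settled odd positive characteristic. In characteristic $2$ the corresponding theorem for $\GL_n$ is known \cite{AAG, Me2}, but the proofs for symplectic groups do not apply. They pass to the Lie algebra, by the exponential map or the Cayley transform, and then use $\mathfrak{sl}_2$-triples or normal forms which require $2$ to be invertible.

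From now on $F$ has characteristic $2$. The problem then changes its nature. The group $N_n$ is commutative, so $J_n$ has no Weil representation. On the other hand, if $H$ is the special orthogonal group of a non-degenerate quadratic form in $2n+1$ variables, then dividing by the radical of the polar form gives the \emph{special isogeny} from $H$ to $\Sp_{2n}$. As $F$ is imperfect, on $F$-points this is an embedding $H \hookrightarrow G_n$ with closed image of infinite index. For $n = 1$ it embeds both $\PGL_2(F)$ and its compact inner form into $\SL_2(F)$. We will see that the representations of $J_n$ with a given non-trivial central character are the same as the representations of the two groups $H$ (Proposition \ref{prop:equivalence}). Our main result is the following.

\begin{thm}[see Theorem \ref{thm:basic}, Corollary \ref{cor:isogeny} and Theorem \ref{thm:corank}]
Let $F$ be a local field of characteristic $2$ and let $\pi$ be an irreducible smooth representation of $G_n = \Sp_{2n}(F)$.
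\begin{itemize}
\item[(i)] The inequality \eqref{eq:basic} holds for every irreducible admissible representation $\rho$ of $J_n$.
\item[(ii)] Let $H \subseteq G_n$ be a split or non-split special orthogonal group in $2n+1$ variables, embedded by the special isogeny. For every irreducible smooth representation $\sigma$ of $H$,
\[
\dim \Hom_H(\pi, \sigma) \leq 1.
\]
\end{itemize}
Moreover, Fourier-Jacobi models are unique for all pairs $(G_n, J_m)$ and $(J_n, G_m)$ with $m < n$.
\end{thm}

The pair in (ii) has no counterpart in other characteristics, yet it behaves like a Gan-Gross-Prasad pair. For unramified tempered $\pi$ and $\sigma$ with spherical functions $\varphi_\pi$ and $\varphi_\sigma$, we show in Theorem \ref{thm:unramified} that
\[
\int_H \varphi_\pi(h) \varphi_\sigma(h)\, dh = \prod_{i=1}^n \zeta_F(2i) \cdot \frac{L(\tfrac12, \pi \times \sigma)}{L(1,\pi,\Ad)\, L(1,\sigma,\Ad)}.
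\]
This has the shape of the formula of Ichino and Ikeda \cite{II}. Its metaplectic version over $p$-adic fields is due to Xue \cite{Xue}.

As in the papers above, the multiplicity bound comes from a statement about invariant distributions, proved in Section \ref{sec:distributions}. From \cite{AGRS, Sun} we take the idea of shrinking the support by rank one perturbations and then using a partial Fourier transform. From \cite{Me1} we take the idea of making up for the failure of Harish-Chandra descent by further automorphisms of the problem. Unlike these papers, we stay on the group throughout, and we use neither descent to centralizers nor a classification of symplectic conjugacy classes. Their place is taken by an induction through the big Bruhat cell (Lemma \ref{lm:cell}) and by an uncertainty lemma which handles all conjugacy classes at once (Lemma \ref{lm:uncertainty}).

\section{Invariant distributions on the Jacobi group}\label{sec:distributions}

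\subsection{Notation and preliminaries}

\subsubsection{The field}
We denote by $\cO$ the integers of $F$, by $\varpi$ a uniformizer and by $q$ the cardinality of the residue field. We fix an arbitrary non-trivial character $\psi$ of $F$. It takes values in $\{\pm 1\}$.

\subsubsection{The groups}
Let $V_n$ be the symplectic space with symplectic basis $e_1, \dots, e_n, f_1, \dots, f_n$, and let $G_n = \Sp(V_n)$. The form $\la\,,\ra$ is alternating and hence also symmetric. The adjoint of $a \in \End(V_n)$ is denoted by $\bar a$. For $v \in V_n$ and $\lambda \in F$ we have the transvection
\[
T_{v,\lambda} \in G_n, \qquad T_{v,\lambda}(w) = w + \lambda \la w,v \ra v, \qquad T_{v,\lambda}^2 = 1.
\]
Let $N_n = V_n \times F$ with the product $(v,z)(v',z') = (v+v', z+z'+\la v,v' \ra)$. This is a commutative group of exponent $2$. Put $J_n = G_n \ltimes N_n$. We let $(v,z)$ act on $V_{n+1}$ by
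\[
e_{n+1} \mapsto e_{n+1}, \qquad w \mapsto w + \la w,v \ra e_{n+1} \quad (w \in V_n), \qquad f_{n+1} \mapsto f_{n+1} + v + z e_{n+1}.
\]
This identifies $J_n$ with the stabilizer of $e_{n+1}$ in $G_{n+1}$, and gives a chain of unimodular groups
\[
1 = G_0 \subseteq J_0 \subseteq G_1 \subseteq J_1 \subseteq G_2 \subseteq \cdots.
\]
By the central character of a representation of $J_n$ we mean the character by which $\{0\} \times F$ acts. When $n$ is fixed we write $V, G, N, J$.

\subsubsection{Distributions}
We use $l$-spaces and $l$-sheaves as in \cite{BZ76}. For an $l$-space $Z$, a distribution on $Z$ is a linear form on the space $\cS(Z)$ of locally constant compactly supported functions. The group $\widetilde G = G \times \{1,\iota\}$ acts on $G \times V$ by
\[
h(g,v) = (hgh^{-1}, hv), \qquad \iota(g,v) = (g^{-1}, v).
\]
Let $\sgn$ be the non-trivial character of $\widetilde G/G$. A distribution on $G \times V$ is called \emph{odd} if $\widetilde G$ acts on it by $\sgn$. The Fourier transform in the variable $v$, with kernel $\psi(\la v,w \ra)$, commutes with $\widetilde G$. We denote it by a hat.

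Let $n \geq 1$ and $e = e_n$. By Frobenius descent \cite[1.5]{Ber}, the formula
\begin{equation}\label{eq:descent}
\xi(f) = \int_{G/J_{n-1}} \xi_e\bigl(g \mapsto f(hgh^{-1}, he)\bigr)\, dh
\end{equation}
gives a bijection between $G$-invariant distributions $\xi$ on $G \times (V \sm 0)$ and distributions $\xi_e$ on $G$ which are invariant under conjugation by $J_{n-1}$. It is compatible with supports, and with all $G$-equivariant homeomorphisms which preserve the second coordinate.

\begin{lm}\label{lm:localization}
Let $\Gamma$ be $G$ or $\widetilde G$, and let $\Omega \subseteq G$ be open and $\Gamma$-stable. Let $\cV \subseteq \cS(\Omega \times V)$ be a $\Gamma$-stable $\cS(\Omega)$-submodule. Assume that some non-zero distribution on $\Omega \times V$ kills $\cV$ and transforms under $\Gamma$ by $\sgn$. Then there are $g \in \Omega$, a positive character $\delta$ of the stabilizer $\Gamma_g$, and a non-zero distribution $\eta$ on $V$, such that $\Gamma_g$ acts on $\eta$ by $\sgn \cdot\, \delta$ and $\eta(f(g,\cdot)) = 0$ for all $f \in \cV$.
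\end{lm}

\begin{proof}
The quotient $\cS(\Omega \times V)/\cV$, twisted by $\sgn$, is the space of compactly supported sections of a $\Gamma$-equivariant $l$-sheaf on $\Omega$ \cite[1.14]{BZ76}. Its stalk at $g$ is $\cS(V)/\{f(g,\cdot) \colon f \in \cV\}$. Algebraic actions over a non-archimedean local field of any characteristic are constructive \cite[6.15]{BZ76}. For a constructive action, an $l$-sheaf with a non-zero invariant distribution has one on a single orbit \cite[6.9]{BZ76}. Now apply Frobenius reciprocity \cite[2.23, 2.29]{BZ76} on this orbit. The character $\delta$ is a modulus character.
\end{proof}

\subsection{Statement and outline}

\begin{thm}\label{thm:distributions}
A distribution on $J$ which is invariant under conjugation by $G$ is invariant under $j \mapsto j^{-1}$.
\end{thm}

We deduce this from the following proposition.

\begin{prop}\label{prop:odd}
Every odd distribution on $G \times V$ is zero.
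\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:distributions}]
The inverse of $g \cdot (v,z)$ is $g^{-1} \cdot (gv,z)$. The coordinate $z$ is not moved by inversion or by $G$. So we have to show that $\iota\kappa$ fixes all $G$-invariant distributions on $G \times V$, where $\kappa(g,v) = (g,gv)$. By Proposition \ref{prop:odd} they are fixed by $\iota$. As $\kappa$ commutes with $G$ and $\iota\kappa\iota = \kappa^{-1}$, they are fixed by $\kappa^2$. It remains to exclude a non-zero invariant $\xi$ with $\kappa\xi = -\xi$. Apply Lemma \ref{lm:localization} with $\Gamma = \Omega = G$ and $\cV = \{f + f \circ \kappa\}$. We get $g$ and $\eta \neq 0$ with $g\eta = -\eta$. But $g$ lies in its own centralizer, so $g\eta = \delta(g)\eta$ with $\delta(g) > 0$. This is a contradiction.
\end{proof}

We prove Proposition \ref{prop:odd} by induction on $n$. It is trivial for $n = 0$, and for the rest of Section \ref{sec:distributions} we assume that $n \geq 1$ and that it holds for $n-1$. Let
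\[
Z \subseteq G \times V
\]
be the closure of the union of the supports of all odd distributions. In Section \ref{sec:support} we show that the fiber of $Z$ over a sufficiently general $g$ lies in a finite union of totally isotropic subspaces. By Sections \ref{sec:uncertainty} and \ref{sec:linear}, an equivariant distribution on such a fiber, with Fourier transform supported there too, is a multiple of a positive measure. In Section \ref{sec:end} we conclude that it cannot be odd.

\subsection{The support of odd distributions}\label{sec:support}

\begin{lm}\label{lm:cell}
For $(g,v) \in Z$ one has $\la gv, v \ra = 0$.
\end{lm}

\begin{proof}
Let $\xi$ be odd. Then $\xi_e$ from \eqref{eq:descent} changes sign under inversion. We must show that it vanishes on the open set $C = \{g \colon \la ge,e \ra \neq 0\}$. For $c \in F^\times$ let $w_c \in G$ be the identity on $V_{n-1}$ and satisfy $w_c e_n = c f_n$, $w_c f_n = c^{-1} e_n$. It is an involution commuting with $G_{n-1}$. Each $g \in C$ is uniquely of the form
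\[
g = u_1 w_c\, g' u_2, \qquad u_1, u_2 \in N_{n-1}, \quad c \in F^\times, \quad g' \in G_{n-1}.
\]
Indeed, $c$ and $u_1$ are determined by $ge = c\, u_1 f_n$, and then $w_c u_1 g$ fixes $e$. With $u = u_2 u_1$, we use $(u_1, c, g', u)$ as coordinates on $C$. Conjugation by $N_{n-1}$ translates $u_1$ and fixes the other coordinates. Hence $\xi_e|_C = du_1 \otimes \xi'$ for a distribution $\xi'$ on
\[
F^\times \times G_{n-1} \times N_{n-1} = F^\times \times (G_{n-1} \times V_{n-1}) \times F.
\]
The group $G_{n-1}$ acts on $u_1, g', u$ by conjugation and preserves $du_1$, so $\xi'$ is $G_{n-1}$-invariant. As $g^{-1} = u_2 w_c\, g'^{-1} u_1$, inversion is the map $(u_1,c,g',u) \mapsto (uu_1, c, g'^{-1}, u)$. So $\xi'$ changes sign under $g' \mapsto g'^{-1}$. Pairing $\xi'$ with any element of $\cS(F^\times \times F)$ thus gives an odd distribution on $G_{n-1} \times V_{n-1}$. By induction $\xi' = 0$.
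\end{proof}

\begin{lm}\label{lm:powers}
For $(g,v) \in Z$ one has $\la g^i v, v \ra = 0$ for all $i \geq 0$.
\end{lm}

\begin{proof}
Let $c \in F$, $c \neq 1$. The function $D_c(g) = \det(1+cg)$ is $\widetilde G$-invariant, because $g^{-1} = \bar g$. On the set where $D_c \neq 0$ put
\[
m_c(g) = (g+c)(1+cg)^{-1}.
\]
One has $\overline{m_c(g)} = m_c(g^{-1}) = m_c(g)^{-1}$, so $m_c$ takes values in $G$ and commutes with $\widetilde G$. Further, $1 + c\, m_c(g) = (1+c^2)(1+cg)^{-1}$ and $m_c(m_c(g)) = g$. Hence for compact open $A \subseteq F^\times$, the map $m_c$ is a homeomorphism from $D_c^{-1}(A)$ onto another set of this form. These sets are open and closed in $G$.

Let $(g,v)$ lie in the support of an odd $\xi$. For small $c$ choose $A$ containing $D_c(g)$. Restrict $\xi$ to $D_c^{-1}(A) \times V$, transport it by $m_c$ and extend it by zero. The result is odd and has $(m_c(g),v)$ in its support. By Lemma \ref{lm:cell},
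\[
0 = \la m_c(g) v, v \ra = \la gv,v \ra + \sum_{i \geq 1} c^i \la (g^{i+1} + g^{i-1})v, v \ra
\]
for all small $c$. So all coefficients vanish. As $\la v,v \ra = 0$, the claim holds for $(g,v)$, and by continuity it holds on $Z$.
\end{proof}

\begin{lm}\label{lm:shear}
If $(g,v) \in Z$, then $(gT_{v,\lambda}, v) \in Z$ for all $\lambda \in F$.
\end{lm}

\begin{proof}
The homeomorphisms
\[
\nu(g,v) = (gT_{v,\lambda}, v), \qquad \nu'(g,v) = (T_{v,\lambda}\, g\, T_{v,\lambda}, v)
\]
commute with $G$ and satisfy $\iota\nu\iota = \nu'\nu$. We claim that $\nu'$ fixes every $G$-invariant distribution $\xi$. Then $\nu$ preserves odd distributions, and the lemma follows.

On $G \times (V \sm 0)$ the claim follows from \eqref{eq:descent}, since $T_{e,\lambda} \in J_{n-1}$. Any $f \in \cS(G \times V)$ is invariant under conjugation of its first variable by some open subgroup of $G$. This subgroup contains $T_{v,\lambda}$ for all $v$ in a small lattice $\Lambda$. So $f \cdot 1_{G \times \Lambda}$ is fixed by $\nu'$, and the remaining part of $f$ lies in $\cS(G \times (V \sm 0))$. Hence $\xi(f \circ \nu') = \xi(f)$.
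\end{proof}

For $g \in G$ let $B_g \subseteq \End(V)$ be the commutant of $g$. It is stable under $a \mapsto \bar a$. Let $\cM_g$ be the set of $B_g$-stable totally isotropic subspaces of $V$. This set is finite. Indeed, write
\begin{equation}\label{eq:cyclic}
V = C_1 \oplus \dots \oplus C_r
\end{equation}
with indecomposable $F[g]$-modules $C_j$. The submodules of each $C_j$ form a finite chain. The projectors lie in $B_g$, so a $B_g$-stable subspace is the sum of its intersections with the $C_j$.

\begin{prop}\label{prop:support}
Let $(g,v) \in Z$ be such that $\dim B_g$ is minimal among all points of $Z$. Then $v$ lies in a member of $\cM_g$.
\end{prop}

\begin{proof}
Put $g_\lambda = gT_{v,\lambda} = g + \lambda E$, where $E(w) = \la w,v \ra gv$. We let $\lambda$ vary in an algebraic closure of $F$. By Lemma \ref{lm:powers},
\[
\det(X - g_\lambda) = \det(X-g)\bigl(1 + \lambda \la (X-g)^{-1} gv, v \ra\bigr) = \det(X-g).
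\]
Only finitely many $\GL_{2n}$-conjugacy classes have this characteristic polynomial. So one of them, say $O$, contains $g_\lambda$ for almost all $\lambda$, and $g$ lies in its closure. As $F$ is infinite, $O$ contains some $g_\lambda$ with $\lambda \in F$. By Lemma \ref{lm:shear} and minimality, $\dim B_{g_\lambda} \geq \dim B_g$. Thus the class of $g$ has dimension at least $\dim O$, which forces $g \in O$.

Therefore $E$ is tangent to $O$ at $g$. Centralizers in $\GL_{2n}$ are smooth, so the tangent space consists of the commutators $[a,g]$. It follows that $\la bgv, v \ra = \tr(bE) = 0$ for all $b \in B_g$. As $B_g g = B_g$, we get $\la bv, b'v \ra = \la \overline{b'} b v, v \ra = 0$ for $b, b' \in B_g$. So $B_g v \in \cM_g$.
\end{proof}

\subsection{An uncertainty lemma}\label{sec:uncertainty}

For a subspace $L \subseteq V$ let $\mu_L$ be a Haar measure on $L$, regarded as a distribution on $V$. For a different uncertainty principle used for a similar purpose, see \cite[Appendix C]{Sun}.

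\begin{lm}\label{lm:uncertainty}
Let $\cM$ be a finite set of totally isotropic subspaces of $V$. Let $\eta$ be a distribution on $V$ such that $\eta$ and $\hat\eta$ are supported in the union of $\cM$. Then $\eta$ is a linear combination of the $\mu_L$ with $L \in \cM$ Lagrangian.
\end{lm}

\begin{proof}
Let $\cM' \subseteq \cM$ be a subset whose union contains the support of $\eta$. We use induction on its cardinality, the empty case being trivial. Pick $M \in \cM'$ and let $M^\circ$ be the set of points of $M$ lying in no other member of $\cM'$. We will find a constant $c$, equal to zero unless $M$ is Lagrangian, such that $\eta = c\mu_M$ near each point of $M^\circ$. This suffices. Indeed, for Lagrangian $M$ the transform $\hat\mu_M$ is supported in $M$, so the induction hypothesis applies to $\eta - c\mu_M$ and $\cM' \sm \{M\}$.

Let $\cM_0 = \{L \in \cM \colon L^\perp \not\subseteq M\}$. For dimension reasons, $L \in \cM \sm \cM_0$ implies that $L = M$ is Lagrangian. Let $v, v' \in M^\circ$. Choose vectors $u_L \in L^\perp$ for $L \in \cM_0$ such that for each non-empty $I \subseteq \cM_0$,
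\begin{equation}\label{eq:generic}
v + \sum_{L \in I} u_L \quad \text{and} \quad v' + \sum_{L \in I} u_L \quad \text{lie in no member $M'$ of $\cM'$.}
\end{equation}
This is possible, as $F$ is infinite and each of the finitely many conditions fails only on a proper affine subspace of $\prod L^\perp$. For $M' \neq M$ the subspace is proper because it does not contain the origin, and for $M' = M$ because $L^\perp \not\subseteq M$.

Let $\eta'$ be obtained from $\eta$ by applying, for all $L \in \cM_0$, the identity minus the translation by $u_L$. By \eqref{eq:generic}, $\eta' = \eta$ near $v$ and near $v'$. The Fourier transform of $\eta'$ is $\hat\eta \cdot \prod_L (1 - \psi(\la u_L, \cdot \ra))$. The factor indexed by $L$ is locally constant and vanishes on $L$. So $\eta' = 0$ if $M$ is not Lagrangian. If $M$ is Lagrangian, the transform of $\eta'$ is supported in $M$, so $\eta'$ is invariant under translation by $M$ and comes from a distribution on $V/M$. Looking near $v$, we see that close to $0$ this distribution is supported at $0$. Hence $\eta' = c\mu_M$ in a neighborhood of $M$. Thus $\eta = c\mu_M$ near $v$ and near $v'$, with the same $c$. As $v, v'$ were arbitrary, we are done.
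\end{proof}

\subsection{Two facts on a single element}\label{sec:linear}

Let $g \in G$, and let $G_g = G \cap B_g$ be its centralizer.

\begin{lm}\label{lm:lagrangians}
A Lagrangian $L \in \cM_g$ is determined by the character $h \mapsto |\det(h|_L)|$ of $G_g$.
\end{lm}

\begin{proof}
Let $p \in B_g$ be the projector onto a summand in \eqref{eq:cyclic}. The submodules of $pV$ form a chain, so it is enough to recover $\dim pL$. The form pairs $pV$ perfectly with $\bar p V$. For $w \in \bar p V$ we have $\la w, L \ra = \la w, pL \ra$. So the annihilator of $pL$ in $\bar p V$ is $L \cap \bar p V = \bar p L$, and
\begin{equation}\label{eq:sum}
\dim pL + \dim \bar p L = \dim pV.
\end{equation}
We have $pV \cong F[g]/\mathfrak m^k$ for a maximal ideal $\mathfrak m$ of $F[g]$, and by duality $\bar p V \cong F[g]/\bar{\mathfrak m}^k$.

If $\mathfrak m = \bar{\mathfrak m}$, an isomorphism $pV \to \bar p V$ and its inverse extend to elements of $B_g$. Hence $\dim pL = \dim \bar p L$, and \eqref{eq:sum} determines $\dim pL$. If $\mathfrak m \neq \bar{\mathfrak m}$, then $p \bar p = \bar p p = 0$. So $h = \varpi p + \varpi^{-1} \bar p + (1 - p - \bar p)$ satisfies $\bar h h = 1$ and lies in $G_g$. The valuation of $\det(h|_L)$ is $\dim pL - \dim \bar p L$, and again we conclude by \eqref{eq:sum}.
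\end{proof}

The next lemma goes back to Gow \cite{Gow} and to Ellers and Nolte \cite{EN}. We include a proof, to make clear that $F$ need not be perfect.

\begin{lm}\label{lm:reverser}
There is an $s \in G$ with $sg = g^{-1}s$.
\end{lm}

\begin{proof}
By induction on the dimension, it suffices to construct $s$ on some non-zero non-degenerate $g$-stable subspace. The algebra $A = F[g]$ is stable under $a \mapsto \bar a$. An idempotent of $A$ fixed by this involution splits $V$ orthogonally. So we may assume that the involution permutes the maximal ideals of $A$ transitively.

As $A$ is generated by one element, there is a linear form $\theta$ on $A$ such that $(a,b) \mapsto \theta(ab)$ is non-degenerate. Define $\epsilon \in A$ and $h \colon V \times V \to A$ by
\[
\theta(\bar a) = \theta(\epsilon a), \qquad \la av, w \ra = \theta(a\, h(v,w)) \qquad \text{for all } a \in A.
\]
Then $\epsilon\bar\epsilon = 1$, $h(av,bw) = a \bar b\, h(v,w)$ and $h(w,v) = \epsilon\, \overline{h(v,w)}$. Choose $v$ with $Av \cong A$, and put $\alpha = h(v,v)$. Since $\alpha = \epsilon\bar\alpha$, the element $\alpha$ is a unit or is nilpotent.

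If $\alpha$ is a unit, $Av$ is non-degenerate, and we put $s(av) = \bar a v$. This is an isometry, because
\begin{equation}\label{eq:cyclic_isometry}
\la \bar a v, \bar b v \ra = \la bv, av \ra = \la av, bv \ra.
\end{equation}
If $\alpha$ is nilpotent, choose $w$ with $\la av,w \ra = \theta(a)$ for all $a$, that is, $h(v,w) = 1$. The Gram determinant $\alpha\, h(w,w) + \epsilon$ is a unit, so $Av + Aw$ is free of rank two and non-degenerate. Put $s(av+bw) = \bar a v + \bar b \bar\epsilon w$. By \eqref{eq:cyclic_isometry} and $\epsilon\bar\epsilon = 1$, this is an isometry on $Av$ and on $Aw$. Finally,
\[
\la s(av), s(bw) \ra = \theta(\epsilon \bar a b) = \theta(a \bar b) = \la av, bw \ra.
\]
In both cases $sg = \bar g s = g^{-1}s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:odd}}\label{sec:end}

Suppose $Z \neq \emptyset$, and let $d$ be the minimum of $\dim B_g$ on $Z$. The set $\Omega = \{g \colon \dim B_g \leq d\}$ is open and $\widetilde G$-stable. As $\Omega \times V$ meets $Z$, some odd $\xi$ has non-zero restriction to it. Let $\cV$ be spanned by the $f$ and $\hat f$, where $f \in \cS(\Omega \times V)$ has support disjoint from $Z$. Both $\xi$ and $\hat\xi$ are odd, so $\xi$ kills $\cV$. Let $g$, $\delta$ and $\eta$ be given by Lemma \ref{lm:localization} with $\Gamma = \widetilde G$.

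Any function in $\cS(V)$ with support disjoint from the fiber $Z_g$ is of the form $f(g,\cdot)$, with $f$ as above. So $\eta$ and $\hat\eta$ are supported in $Z_g$, which by Proposition \ref{prop:support} lies in the union of $\cM_g$. By Lemma \ref{lm:uncertainty}, $\eta$ is a combination of the $\mu_L$ with $L \in \cM_g$ Lagrangian. By Lemma \ref{lm:lagrangians}, $G_g$ acts on these measures by pairwise different characters. As $\eta$ is an eigenvector of $G_g$, we may assume that $\eta = \mu_L$ for a single $L$. With $s$ from Lemma \ref{lm:reverser}, the element $s\iota$ lies in $\widetilde G_g$, whence
\[
s\mu_L = -\delta(s\iota)\, \mu_L.
\]
The left side is a positive measure and the right side a negative one. This contradiction shows that $Z = \emptyset$. \qed

\section{Representations of the Jacobi group in characteristic two}

All representations are smooth and complex, and $\pi^\vee$ denotes the contragredient of $\pi$. Induction and coinvariants are not normalized.

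\subsection{The basic case}

\begin{thm}\label{thm:basic}
Let $\pi$ and $\rho$ be irreducible admissible representations of $G$ and $J$. Then $\pi^\vee \cong \pi$, $\rho^\vee \cong \rho$ and $\dim \Hom_G(\pi \otimes \rho, \bC) \leq 1$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:distributions} the distribution character of $\rho$ is invariant under inversion, so $\rho^\vee \cong \rho$. The same applies to $\pi$, inflated to $J$. We now use the Gelfand-Kazhdan criterion for a unimodular $l$-group $J$ and a closed unimodular subgroup $G$ (\cite[\S 1]{AGRS}, \cite[Appendix B]{Sun}; its proof does not involve the ground field). It states that the conclusion of Theorem \ref{thm:distributions} implies
\[
\dim \Hom_G(\pi \otimes \rho, \bC) \cdot \dim \Hom_G(\pi^\vee \otimes \rho^\vee, \bC) \leq 1.
\]
The two factors are equal, and the theorem follows.
\end{proof}

\subsection{Relation to odd orthogonal groups}\label{sec:orthogonal}

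The characters of $N$ which restrict to $\psi$ on $\{0\} \times F$ are the maps $\chi_\gamma(v,z) = \gamma(v)\psi(z)$, where $\gamma$ runs through
\[
X = X(V) = \{ \gamma \colon V \to \{\pm 1\} \text{ continuous} \colon \gamma(v+w) = \gamma(v)\gamma(w)\psi(\la v,w \ra) \}.
\]
These $\gamma$ are characters of second degree in the sense of Weil \cite{Weil}. The space $X$ is a torsor under the Pontryagin dual of $V$, and $G$ acts on it. Let $H_\gamma$ be the stabilizer of $\gamma$.

For $b \in F$ the map $z \mapsto \psi(bz^2)$ is a character of $F$. The set of $b$ for which it is trivial is the annihilator of the closed subfield $F^2$ of squares. It is an $F^2$-subspace different from $0$ and $F$. As $[F:F^2] = 2$, it equals $aF^2$ for some $a \in F^\times$. We fix $a$, and also an element $b \notin aF^2$. For a quadratic form $Q$ on $V$ with polar form $\la\,,\ra$, define a non-degenerate quadratic form on $V \oplus F$ by
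\[
\widetilde Q(v,z) = Q(v) + az^2.
\]
Its isometry group is $\SO(\widetilde Q)$. Isometries fix the radical $0 \oplus F$ of the polar form pointwise, and their action on the quotient $V$ is the special isogeny $\SO(\widetilde Q) \to G$. As $\psi$ varies, every non-degenerate form in $2n+1$ variables occurs as some $\widetilde Q$.

\begin{lm}\label{lm:orbits}
\begin{itemize}
\item[(i)] Every $\gamma \in X$ is of the form $\psi \circ Q$ with $Q$ as above.
\item[(ii)] For $\gamma = \psi \circ Q$, the special isogeny is an isomorphism of topological groups $\SO(\widetilde Q) \to H_\gamma$.
\item[(iii)] If $n \geq 1$, then $G$ has two orbits on $X$, both open. The stabilizers $H^+$ and $H^-$ are the split and the non-split special orthogonal group.
\end{itemize}
\end{lm}

\begin{proof}
(i): Clearly $\psi \circ Q \in X$. For a linear form $\ell$ on $V$, the form $Q + b\ell^2$ has the same polar form as $Q$. As $z \mapsto \psi(bz^2)$ is non-trivial, the functions $\psi(b\ell^2)$ exhaust the characters of $V$.

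(ii): If $Q, Q'$ have the same polar form, then $Q + Q' = \sum c_i v_i^2$ in coordinates. So $\psi \circ Q = \psi \circ Q'$ if and only if all $c_i$ lie in $aF^2$, that is, $Q + Q' = a\ell^2$ for a (unique) linear form $\ell$. On the other hand, the isometries from $\widetilde Q$ to $\widetilde Q'$ are the maps $(v,z) \mapsto (gv, z + \ell(v))$ with $g \in G$ and $Q + Q' \circ g = a\ell^2$. They therefore correspond bijectively to the $g \in G$ with $\psi \circ Q' \circ g = \psi \circ Q$. Taking $Q' = Q$ and using the open mapping theorem, we get (ii).

(iii): By the above, the orbits correspond to the isometry classes of the forms $\widetilde Q$. Every quadratic form in at least five variables over $F$ is isotropic, so $\widetilde Q$ is a sum of hyperbolic planes and a ternary form. Similarity classes of non-degenerate ternary forms correspond to quaternion algebras \cite[\S 15.A]{KMRT}, and each contains exactly one isometry class which takes the value $a$ on the radical. This gives two classes, of Witt index $n$ and $n-1$. Next,
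\[
Q \circ T_{v,\lambda} = Q + (\lambda + \lambda^2 Q(v)) \la \cdot, v \ra^2.
\]
So for a basis $v_1, \dots, v_{2n}$ of $V$, the map $(\lambda_i) \mapsto Q \circ T_{v_1,\lambda_1} \cdots T_{v_{2n},\lambda_{2n}}$ to the affine space of forms with polar form $\la\,,\ra$ has invertible differential at $0$. Hence the orbit of $Q$ is open. The map $Q \mapsto \psi \circ Q$ is open, being up to translation a continuous surjective homomorphism of $\sigma$-compact locally compact groups.
\end{proof}

The group $N$ is commutative and is the union of its compact open subgroups. By Fourier transform on $N$ and \cite[1.14]{BZ76}, a representation of $J$ is therefore the space of compactly supported sections of a $G$-equivariant $l$-sheaf on the dual of $N$. Equivariant sheaves on a locally closed orbit are equivalent to representations of a stabilizer, by compact induction \cite[2.23]{BZ76}. For a representation $\sigma$ of $H_\gamma$ put
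\[
\rho(\sigma) = \cInd_{H_\gamma \ltimes N}^{J} (\sigma \otimes \chi_\gamma).
\]

\begin{prop}\label{prop:equivalence}
Let $n \geq 1$. The functor $(\sigma^+,\sigma^-) \mapsto \rho(\sigma^+) \oplus \rho(\sigma^-)$ is an equivalence from the product of the categories of representations of $H^+$ and $H^-$ to the category of representations of $J$ with central character $\psi$. If $\sigma$ is admissible, so is $\rho(\sigma)$. For every representation $\pi$ of $G$,
\begin{equation}\label{eq:reciprocity}
\Hom_G(\pi \otimes \rho(\sigma), \bC) \cong \Hom_{H_\gamma}(\pi \otimes \sigma, \bC).
\end{equation}
\end{prop}

\begin{proof}
Representations with central character $\psi$ correspond to sheaves on $X$, so the first claim follows from Lemma \ref{lm:orbits}(iii). Let $K = K_G \ltimes K_N$ be compact open in $J$. The $K$-fixed sections are supported on the compact set of those $\gamma'$ for which $\chi_{\gamma'}$ is trivial on $K_N$. The $K_G$-orbits are open, so this set consists of finitely many of them. Each contributes the invariants of a stalk under an open subgroup of its stabilizer, which proves admissibility. Finally, $\rho(\sigma)|_G = \cInd_{H_\gamma}^G \sigma$ and both groups are unimodular, so \eqref{eq:reciprocity} is Frobenius reciprocity.
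\end{proof}

\begin{cor}\label{cor:isogeny}
Let $H = \SO(\widetilde Q) \subseteq G$. For irreducible representations $\pi$ of $G$ and $\sigma$ of $H$ one has $\dim \Hom_H(\pi,\sigma) \leq 1$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:basic} to $\rho(\sigma^\vee)$ and use \eqref{eq:reciprocity}.
\end{proof}

\subsection{Models of higher corank}

For $j \geq 1$ define a character of $N_j$ by $\chi_j(v,z) = \psi(\la v, e_j \ra)$. Its stabilizer in $G_j$ is $J_{j-1}$. Let $0 \leq m < n$. Let $Y$ be the span of $e_{m+1}, \dots, e_n$, which we also regard as the subgroup $Y \times \{0\}$ of $N_n$. The two \emph{Fourier-Jacobi subgroups} are
\[
R = J_m N_{m+1} \cdots N_{n-1} \subseteq G_n, \qquad S = R \ltimes Y \subseteq J_n.
\]
They have the quotients $R \to J_m$ and $S \to G_m$, along which we inflate representations. Let $\chi$ be the character of $S$ which is trivial on $J_m$, equals $\chi_j$ on $N_j$ for $m < j < n$, and equals $\psi(\la \cdot, f_{m+1} \ra)$ on $Y$.

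\begin{thm}\label{thm:corank}
Let $0 \leq m < n$.
\begin{itemize}
\item[(i)] Let $\pi$ be an irreducible representation of $G_n$ and $\rho$ an irreducible representation of $J_m$ with central character $\psi$. Then $\dim \Hom_R(\pi \otimes \rho, \chi) \leq 1$.
\item[(ii)] Let $\rho$ be an irreducible representation of $J_n$ with central character $\psi$ and $\pi$ an irreducible representation of $G_m$. Then $\dim \Hom_S(\rho \otimes \pi, \chi) \leq 1$.
\end{itemize}
\end{thm}

\begin{rem}
Up to signs these definitions make sense over any local field. In characteristic $\neq 2$, writing $\rho$ as a genuine representation times a Weil representation turns them into the two families of Fourier-Jacobi models of \cite{GGP}. For (ii) one uses that the $(Y,\chi)$-coinvariants of the Weil representation in rank $n$ form the Weil representation in rank $m$.
\end{rem}

Note that $\rho$ is admissible by Proposition \ref{prop:equivalence}, and that $\chi = \chi^{-1}$.

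\subsubsection{The pair $(G_n, J_m)$}
Imitating a functor of Bernstein and Zelevinsky, we attach to a representation $\rho$ of $J_{j-1}$ the representation
\[
\Phi\rho = \cInd_{J_{j-1} \ltimes N_j}^{J_j} (\rho \otimes \chi_j).
\]

\begin{lm}\label{lm:Phi}
If $\rho$ is irreducible, admissible and non-trivial on $N_{j-1}$, then $\Phi\rho$ is irreducible, admissible and non-trivial on $N_j$.
\end{lm}

\begin{proof}
The orbit of $\chi_j$ is a copy of $V_j \sm 0$ and is locally closed. By the description of representations as sheaves, only admissibility needs a proof. Let $K = K_G \ltimes K_N$ be a principal congruence subgroup of $J_j$. It is normalized by $\Sp_{2j}(\cO)$. Let $d \in G_j$ multiply $e_j$ by $\varpi$ and $f_j$ by $\varpi^{-1}$, and fix $V_{j-1}$. Then $G_j = \bigcup_{i \in \bZ} J_{j-1} d^i \Sp_{2j}(\cO)$. So for each $i$, the space $(\Phi\rho)^K$ receives finitely many copies of the space of vectors in $\rho \otimes \chi_j$ fixed by $d^i K d^{-i} \cap J_{j-1}N_j$. This space is finite-dimensional, and we must show that it is zero for almost all $i$.

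For $i \gg 0$ the character $\chi_j$ is non-trivial on $d^i K_N d^{-i}$. Conjugation by $d$ fixes $G_{j-1}$ and acts on $N_{j-1}$ by $(v,z) \mapsto (\varpi v, \varpi^2 z)$. So for $i \to -\infty$ the groups $d^i K_G d^{-i} \cap J_{j-1}$ increase, and their union contains $N_{j-1}$. Their invariants in $\rho$ form a decreasing sequence of finite-dimensional spaces, with intersection contained in $\rho^{N_{j-1}} = 0$. Hence they vanish for $i \ll 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corank}(i)]
By Lemma \ref{lm:Phi}, $\Phi^{n-m}\rho$ is an irreducible admissible representation of $J_n$. By induction in stages, its restriction to $G_n$ is $\cInd_R^{G_n}(\rho \otimes \chi)$. As $R$ is unimodular,
\[
\Hom_R(\pi \otimes \rho, \chi) \cong \Hom_{G_n}(\pi \otimes \Phi^{n-m}\rho, \bC),
\]
and Theorem \ref{thm:basic} applies.
\end{proof}

\subsubsection{The pair $(J_n, G_m)$}
Here we use an auxiliary supercuspidal representation, as in \cite[\S 16]{GGP}. Let $k = n-m$, let $Y'$ be the span of $f_{m+1}, \dots, f_n$, and let $P = (\GL(Y) \times G_m) \ltimes U$ be the stabilizer of $Y$ in $G_n$, with Levi factor preserving $Y'$. We regard $\cO^\times$ as a subgroup of the center of $\GL(Y)$.

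\begin{proof}[Proof of Theorem \ref{thm:corank}(ii)]
The groups $U$ and $G_m$ centralize $Y \subseteq N_n$. So $\Pi = \rho_U$ is a representation of $(\GL(Y) \ltimes Y) \times G_m$, and the first factor is the mirabolic subgroup of $\GL_{k+1}(F)$. The kernel of $S \to G_m$ contains $U$. Its quotient by $U$ is a maximal unipotent subgroup $U_0 \ltimes Y$ of the mirabolic group, and $\chi$ descends to a generic character of it. Writing $\Pi_\chi$ for the twisted coinvariants, we have
\[
\Hom_S(\rho \otimes \pi, \chi) = \Hom_{G_m}(\Pi_\chi, \pi^\vee).
\]
Restrict the Bernstein-Zelevinsky filtration of $\Pi$ \cite[\S 3]{BZ77} to $\GL(Y) \times G_m$. Its top quotient is $\Pi_Y$ and its bottom piece is $(\cInd_{U_0}^{\GL(Y)} \chi) \otimes \Pi_\chi$. The remaining pieces are indexed by $0 < j < k$. The $j$-th one is compactly induced from a subgroup of the parabolic of type $(k-j,j)$ in $\GL(Y)$. This subgroup contains the unipotent radical, on which the inducing representation is trivial. So the remaining pieces are parabolically induced and have no supercuspidal component.

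Choose an irreducible supercuspidal representation $\tau$ of $\GL(Y)$, with $\cO^\times$ acting by a character $\omega$, such that
\begin{itemize}
\item $\omega$ does not occur in $\Pi_Y$,
\item $\omega^2 \neq 1$, and $\omega^{\pm 1}$ is not the restriction of the central character of any $\GL$-factor in the cuspidal support of $\pi^\vee$.
\end{itemize}
By Lemma \ref{lm:finite} below, it is enough that $\omega^2$ avoids a finite set. This can be achieved by twisting a given $\tau$, as the $2k$-th powers form an infinite subgroup of $\cO^\times$.

By the first condition, $\Pi$ and its bottom piece have the same projection to the Bernstein component of $\tau$. As $\tau^\vee$ is generic, $\tau$ is a quotient of $\cInd_{U_0}^{\GL(Y)} \chi$. We obtain an injection
\[
\Hom_{G_m}(\Pi_\chi, \pi^\vee) \hookrightarrow \Hom_{\GL(Y) \times G_m}(\Pi, \tau \otimes \pi^\vee) = \Hom_{G_n}\bigl(\rho, \Ind_P^{G_n}(\tau \otimes \pi^\vee)\bigr).
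\]
The Weyl group of a Levi subgroup of $G_n$ acts by signed permutations of its $\GL$-factors. By the second condition, an element which fixes the inertial class of the cuspidal support of $\tau \otimes \pi^\vee$ must come from $\GL(Y) \times G_m$. Under this hypothesis, parabolic induction is an equivalence between the corresponding Bernstein components, by a theorem of Roche \cite{Ro}. So the induced representation is irreducible, and the last space has dimension at most one by Theorem \ref{thm:basic}.
\end{proof}

It remains to supply the lemma used in the choice of $\tau$.

\begin{lm}\label{lm:finite}
The group $\cO^\times$ acts on $\Pi_Y = (\rho_Y)_U$ through a finite quotient.
\end{lm}

\begin{proof}
View $\rho$ as the compactly supported sections of a sheaf on $X$. Then $\rho_Y$ consists of the compactly supported sections over $X_Y = \{\gamma \colon \gamma|_Y = 1\}$. Restriction to $V_m$ is a continuous map $X_Y \to X(V_m)$, equivariant for $P \to G_m$. Two points of a fiber differ by a character of $V/Y^\perp$. For $y \in Y$ and $\gamma \in X_Y$ we have $T_{y,b} \in U$ and
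\[
\gamma \circ T_{y,b} = \gamma \cdot \psi(b \la \cdot, y \ra^2),
\]
and the last factor runs through all characters of $V/Y^\perp$. So the fibers are $U$-orbits. By Lemma \ref{lm:orbits} for $V_m$, the set $X_Y$ consists of at most two $P$-orbits. They are open, and each contains a point $\gamma = \psi \circ Q$ with $Q$ vanishing on $Y$ and $Y'$.

If $g \in P \cap H_\gamma$ and $Q + Q \circ g = a\ell^2$, then $\ell$ vanishes on $Y$. Hence $P \cap H_\gamma$ is the parabolic subgroup of $\SO(\widetilde Q)$ stabilizing $Y \oplus 0$. Its unipotent radical is $U \cap H_\gamma$ and its Levi factor is $\GL(Y) \times H'$ with $H' \subseteq G_m$. The orbit of $\gamma$ contributes $\cInd_{P \cap H_\gamma}^P \sigma$ to $\rho_Y$, where the stalk $\sigma$ is zero or an irreducible representation of $H_\gamma$. Integration over $(U \cap H_\gamma) \backslash U$ identifies the $U$-coinvariants of this contribution with
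\[
\cInd_{\GL(Y) \times H'}^{\GL(Y) \times G_m} (\sigma_{U \cap H_\gamma} \otimes \delta)
\]
for a positive character $\delta$. The Jacquet module $\sigma_{U \cap H_\gamma}$ is finitely generated, so the compact central subgroup $\cO^\times$ acts on it through a finite quotient. The same then holds for the induced representation.
\end{proof}

\subsection{The unramified period}

Take $\psi$ with $a = 1$, and let $Q$ be the form with $Q(e_i) = Q(f_i) = 0$ for all $i$. Then $H = \SO(\widetilde Q)$ is split. Its group $K_H$ of integral points is hyperspecial and lies in $\Sp_{2n}(\cO)$, and $H$ and $G$ have the same diagonal torus. We give $K_H$ volume $1$. Let $\pi$ and $\sigma$ be irreducible unramified tempered representations of $G$ and $H$. Their Satake parameters are $\mathrm{diag}(x,1,x^{-1}) \in \SO_{2n+1}(\bC)$ and $\mathrm{diag}(y,y^{-1}) \in \Sp_{2n}(\bC)$, with $x,y$ in the compact torus $\mathbb T = (S^1)^n$. Let $\varphi_\pi, \varphi_\sigma$ be the spherical functions with value $1$ at the identity, and let $\zeta_F(s) = (1-q^{-s})^{-1}$.

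\begin{thm}\label{thm:unramified}
The following integral converges absolutely, and
\[
\int_H \varphi_\pi(h) \varphi_\sigma(h)\, dh = \prod_{i=1}^n \zeta_F(2i) \cdot \frac{L(\tfrac12, \pi \times \sigma)}{L(1,\pi,\Ad)\, L(1,\sigma,\Ad)}.
\]
In particular, $\Hom_H(\pi \otimes \sigma, \bC)$ is one-dimensional.
\end{thm}

\begin{proof}
Put $t = q^{-1}$. Let $\Sigma_G$ and $\Sigma_H$ be the sets of positive coroots. Both contain the $\varepsilon_i \pm \varepsilon_j$ with $i<j$. In addition, $\Sigma_G$ contains the $\varepsilon_i$ and $\Sigma_H$ the $2\varepsilon_i$. The Weyl group $W$ is the same for both, and so are the dominant cocharacters $\lambda = (\lambda_1 \geq \dots \geq \lambda_n \geq 0)$. Let $W(t) = \prod_i (1-t^{2i})/(1-t)$ and $W_\lambda(t)$ be the Poincar\'e polynomials of $W$ and of the stabilizer of $\lambda$. For $\ast \in \{G,H\}$ put
\[
c_\ast(x) = \prod_{\alpha \in \Sigma_\ast} \frac{1 - t x^{-\alpha}}{1 - x^{-\alpha}}, \qquad R^\ast_\lambda(x) = \sum_{w \in W} c_\ast(wx)\, (wx)^\lambda,
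\]
and let $\varrho_\ast$ be half the sum of the positive roots. Macdonald's formulas \cite{Mac1, Cas} read
\[
\varphi_\pi(\varpi^\lambda) = t^{\la \varrho_G, \lambda \ra} \frac{R^G_\lambda(x)}{W(t)}, \quad \varphi_\sigma(\varpi^\lambda) = t^{\la \varrho_H, \lambda \ra} \frac{R^H_\lambda(y)}{W(t)}, \quad \mathrm{vol}(K_H \varpi^\lambda K_H) = t^{-2\la \varrho_H, \lambda \ra} \frac{W(t)}{W_\lambda(t)}.
\]
As $\varrho_G - \varrho_H = (\frac12, \dots, \frac12)$, the integral equals
\begin{equation}\label{eq:series}
I(x,y) = \frac{1}{W(t)} \sum_\lambda t^{|\lambda|/2}\, \frac{R^G_\lambda(x) R^H_\lambda(y)}{W_\lambda(t)}, \qquad |\lambda| = \sum_i \lambda_i.
\end{equation}
By Harish-Chandra's estimate for the function $\Xi$ \cite[II.1]{Wal}, the $R^\ast_\lambda$ are bounded on $\mathbb T$ by a polynomial in $|\lambda|$. So \eqref{eq:series} converges absolutely and uniformly. By the same estimate, the product of any matrix coefficients of the tempered representations $\pi$ and $\sigma$ is integrable over $H$. Thus the formula in the theorem exhibits a non-zero invariant form on $\pi \otimes \sigma$, and the last claim follows from it by Corollary \ref{cor:isogeny}.

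The $R^H_\lambda$ are real on $\mathbb T$ and form a basis of the $W$-invariant Laurent polynomials. For the pairing
\[
(f,f') = \frac{1}{|W|} \int_{\mathbb T} \frac{f(y) f'(y)}{c_H(y) c_H(y^{-1})}\, dy,
\]
with $dy$ of total mass $1$, they are orthogonal and $(R^H_\lambda, R^H_\lambda) = W_\lambda(t)$ \cite[\S 10]{Mac2}. Let $\cL(x,y)$ be the right side of the asserted formula. In view of \eqref{eq:series} it suffices to show
\begin{equation}\label{eq:coefficients}
(\cL(x,\cdot), R^H_\lambda) = W(t)^{-1}\, t^{|\lambda|/2} R^G_\lambda(x).
\end{equation}
Put $D(u) = (1 - t^{1/2}u) \prod_i (1 - t^{1/2} x_i u)(1 - t^{1/2} x_i^{-1} u)$. Then
\[
\cL(x,y) = \frac{1}{W(t) L(1,\pi,\Ad)} \cdot \frac{\prod_{\alpha \in \Sigma_H} (1-ty^\alpha)(1-ty^{-\alpha})}{\prod_j D(y_j) D(y_j^{-1})}.
\]
By $W$-invariance, the left side of \eqref{eq:coefficients} is $\int_{\mathbb T} \cL(x,y)\, y^\lambda\, c_H(y^{-1})^{-1} dy$. So \eqref{eq:coefficients} is the content of the following lemma.
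\end{proof}

\begin{lm}
With notation as above,
\[
\int_{\mathbb T} y^\lambda\, \frac{\prod_{\alpha \in \Sigma_H} (1-y^\alpha)(1-ty^{-\alpha})}{\prod_j D(y_j) D(y_j^{-1})}\, dy = L(1,\pi,\Ad)\, t^{|\lambda|/2} R^G_\lambda(x).
\]
\end{lm}

\begin{proof}
By continuity we may assume that $1$ and the $x_i^{\pm 1}$ are pairwise distinct. The denominator is a product of functions of one variable, so we can take residues in each disc $|y_j| < 1$ separately. At $y_j = 0$ the numerator has a pole of order at most $2n$, whereas $D(y_j^{-1})$ has one of order $2n+1$. So the integrand times $dy_j/y_j$ is regular there. The zero of $D(y_j^{-1})$ at $y_j = t^{1/2}$ is cancelled by the factor $1 - ty_j^{-2}$. There remain the simple poles $y_j = t^{1/2}u_j$ with $u_j \in \{x_1^{\pm 1}, \dots, x_n^{\pm 1}\}$. The numerator vanishes if $u_i = u_j^{\pm 1}$ for some $i \neq j$. Hence only the points $y = t^{1/2} wx$ with $w \in W$ contribute.

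At $y = t^{1/2}x$ the numerator equals
\[
\prod_j (1 - tx_j^2)(1 - x_j^{-2}) \prod_{i<j} \Bigl(1 - \frac{x_i}{x_j}\Bigr)\Bigl(1 - \frac{tx_j}{x_i}\Bigr)(1 - tx_ix_j)\Bigl(1 - \frac{1}{x_ix_j}\Bigr).
\]
The products $\prod_j D(y_j)$ and $\prod_j D(y_j^{-1})$, the latter without its $n$ vanishing factors, equal
\begin{gather*}
\prod_j (1-t)(1-tx_j)(1-tx_j^2) \prod_{i<j} (1 - tx_ix_j)^2 \Bigl(1 - \frac{tx_i}{x_j}\Bigr)\Bigl(1 - \frac{tx_j}{x_i}\Bigr), \\
\prod_j (1-x_j^{-1})(1-x_j^{-2}) \prod_{i<j} \Bigl(1 - \frac{1}{x_ix_j}\Bigr)^2 \Bigl(1 - \frac{x_i}{x_j}\Bigr)\Bigl(1 - \frac{x_j}{x_i}\Bigr).
\end{gather*}
After cancellation, the contribution of this point is
\[
\frac{t^{|\lambda|/2} x^\lambda}{(1-t)^n \prod_{\alpha \in \Sigma_G} (1 - tx^\alpha)(1 - x^{-\alpha})} = L(1,\pi,\Ad)\, t^{|\lambda|/2}\, c_G(x)\, x^\lambda.
\]
The integrand is $W$-invariant in $x$, so the other points give the same expression with $wx$ in place of $x$. Summing over $W$ proves the lemma.
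\end{proof}

\subsection{Remark on the Gan-Gross-Prasad conjecture}

Theorem \ref{thm:unramified} attaches to the pair $H^\pm \subseteq G$ the tensor product of the standard representations of $\SO_{2n+1}(\bC)$ and $\Sp_{2n}(\bC)$. This is the symplectic representation which governs Fourier-Jacobi models in \cite{GGP}. One should therefore expect its root numbers to decide for which tempered $\pi$ and $\sigma$ the multiplicity in Corollary \ref{cor:isogeny} equals one. We have shown non-vanishing only in the unramified case, and we do not prove such a criterion here.

\end{document}
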